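\documentclass[11pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Cut}{\textup{(Cut}_\beta\textup{)}}
\newcommand{\myset}[1]{\left\{#1\right\}}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{myrmk}[mythm]{Remark}

\begin{document}

\title{Determination of All Ranges of the Index of Jump Processes on Ahlfors Regular Spaces}
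\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The range of a complete $\alpha$-regular metric space is the set of all $\beta$ for which the kernel $d(x,y)^{-\alpha-\beta}$ defines a regular Dirichlet form. We determine exactly which sets are ranges, without using diffusion or self-similarity. For $\alpha\le2$ the range is always an interval, and on a compact space it is given by effective conductances on a graph. For $\alpha>2$ any countable union of intervals in $[2,\alpha)$ can be missing from it, even on a compact geodesic space.
\end{abstract}

\section{Introduction}

The symmetric stable process of index $\beta$ in $\R^n$ has jump kernel proportional to $|x-y|^{-n-\beta}$, and it exists as a jump process precisely for $\beta\in(0,2)$. The kernel makes sense on much more general spaces. By an \emph{$\alpha$-regular space} we mean a complete metric space $(M,d)$ with more than one point, together with a Borel measure $\mu$ such that $\mu(B(x,r))\asymp r^\alpha$ for $x\in M$ and $0<r<\diam M$. On such a space, put
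\begin{equation}\label{eqn_form}
\begin{cases}
\Ee_\beta(u)=\Ee_\beta(u,u)=\int_M\int_M\frac{(u(x)-u(y))^2}{d(x,y)^{\alpha+\beta}}\mu(\md x)\mu(\md y),\\
\Ff_\beta=\myset{u\in L^2(M;\mu):\Ee_\beta(u)<+\infty}.
\end{cases}
\end{equation}
The theory of \cite{FOT11} produces a jump process of index $\beta$ from this form when $\beta$ lies in
$$R(M)=\myset{\beta>0:(\Ee_\beta,\Ff_\beta)\text{ is a regular Dirichlet form on }L^2(M;\mu)}.$$
We call $R(M)$ the \emph{range} of $M$.

The problem of finding the range was raised by Grigor'yan and Yang \cite{GY18}. They observed that it was an interval $(0,d_w)$ in every example known to them, and took this as the definition of the walk dimension $d_w$. If $M$ carries a diffusion with sub-Gaussian heat kernel estimates, then $d_w$ can be found by subordination, see \cite{Kum03}. The main theorem of \cite{GY18} avoids the diffusion on the Sierpi\'nski gasket (SG). Using a graph whose boundary is SG, it shows that (\ref{eqn_form}) is regular for $\alpha<\beta<\log5/\log2$ and trivial for $\beta>\log5/\log2$.

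The Sierpi\'nski carpet was later treated in \cite{GY19}. Kong and Lau \cite{KL16} gave resistance criteria on self-similar sets for $\beta>\alpha$, and Gu and Lau \cite{GL20} showed that different critical exponents of such sets need not agree. On a general space, regularity is known for $\beta<2$, see \cite{CK03,BBS22}. For $\beta>\alpha$ all functions in $\Ff_\beta$ are continuous, see \cite{GHL03}. For $2\le\beta\le\alpha$ neither Lipschitz functions nor this embedding are available, a difficulty already met by Kong, Lau and Wong \cite[Section 7]{KLW17}. Murugan \cite[Proposition 2.1]{Mur26} identified the domain of a regular form of this type with $\Ff_\beta$ under a capacity upper bound at all scales. In the opposite direction, Murugan \cite{Mur24}, extending the work of Barlow \cite{Bar04} on graphs, constructed diffusions with any walk dimension in $[2,\alpha+1]$.

Our aim is to describe the range with no assumption beyond $\alpha$-regularity. We prove in Theorem \ref{thm_main} that the ranges of $\alpha$-regular spaces are \emph{exactly} the sets $I\setminus N$, where
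$$
\begin{cases}
I=(0,+\infty),\text{ or }I\text{ is an interval with }(0,2)\subseteq I\subseteq(0,2\alpha),\\
N\subseteq[2,\alpha)\text{ is a countable union of intervals, single points being allowed}.
\end{cases}
$$
We also classify the ranges of connected spaces and of geodesic spaces. Thus the range is always an interval when $\alpha\le2$, although it may contain its right endpoint. When $\alpha>2$ it need not be an interval. For instance, there is a compact geodesic space whose range is the union of $(0,2)$ and a Cantor set, and there is one whose range is $(0,\alpha+1)$ with the rational points of $[2,\alpha)$ removed.

We prove in Theorem \ref{thm_graph} that for $\beta\notin[2,\alpha)$ the graph approach of \cite{GY18} extends to every compact $\alpha$-regular space: regularity is equivalent to boundedness of certain effective conductances. This equivalence can fail at every $\beta\in[2,\alpha)$.

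The proof has three ingredients.

The first is a pair of monotone functions of $\beta$ which agree exactly when continuous functions are dense in $\Ff_\beta$. This gives the form of $N$.

The second is a maximum principle at $\beta=\alpha$ which needs no cutoff functions. It is a non-local version of the classical Courant--Lebesgue argument, and it shows that continuous functions are dense in $\Ff_\alpha$ on every $\alpha$-regular space.

The third is a construction. We approximate a Laakso space \cite{Laa00} by a graph with variable mesh, and replace each edge by an $\alpha$-regular space. The mesh acts as a weight which depends on $\beta$. We arrange it as in Zhikov's checkerboard example for weighted Sobolev spaces \cite{Zhi98}. Non-local examples of that kind for double phase energies are in \cite{Bal23}. Discontinuous functions which cannot be approximated also occur on two cubes glued at a vertex, see \cite{KSS24}, but only for indices at which all continuous functions in $\Ff_\beta$ are constant. Our spaces are not built to be self-similar, and we make no claim about self-similar sets for $\beta\in[2,\alpha)$.

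Section \ref{sec_setting} contains the precise statements. Sections \ref{sec_restr} and \ref{sec_dense} prove the restrictions on the range and the conductance criterion. Section \ref{sec_cable} introduces the construction, and Section \ref{sec_energy} estimates the associated discrete energy. In Section \ref{sec_I} we prescribe $I$, and in Section \ref{sec_N} we prescribe $N$.

\section{Regular Spaces and Their Graphs}\label{sec_setting}

In this section, we state the two main theorems and collect some elementary estimates.

We say that a set $N$ is \emph{admissible} if $N\subseteq[2,\alpha)$ and $N$ is a countable union of intervals. Single points count as intervals and $N$ may be empty. For $\alpha\le2$ only the empty set is admissible.

\begin{mythm}\label{thm_main}
Let $\alpha>0$. The ranges of $\alpha$-regular spaces are exactly the sets $I\setminus N$, where $N$ is admissible and $I$ is an interval such that
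$$I=(0,+\infty)\quad\text{or}\quad(0,2)\subseteq I\subseteq(0,2\alpha).$$
The ranges of connected $\alpha$-regular spaces are exactly those with $(0,2)\subseteq I\subseteq(0,2\alpha)$, and the ranges of geodesic ones are exactly those with $(0,2)\subseteq I\subseteq(0,\alpha+1)$. In each of the three classes, every range is attained by a compact space.
\end{mythm}

An \emph{$r$-net} is a maximal subset whose points have mutual distances at least $r$. For compact $M$, choose a $2^{-k}$-net $X_k$ for each $k\ge0$, and let $X$ be the disjoint union of the $X_k$. Join $x\in X_k$ to $y\in X_k\cup X_{k+1}$ if $d(x,y)<3\cdot2^{-k}$. Such an edge is said to have level $k$ and is given conductance $2^{k(\beta-\alpha)}$. On SG this is the scaling of the conductances on the Sierpi\'nski graph in \cite{KLW17,GY18}.

Let $A_0,A_1\subseteq M$ be disjoint closed sets and let $n$ be large. Denote by $\Con_n(A_0,A_1)$ the least energy of a function on the finite graph $X_0\cup\ldots\cup X_n$ which equals $i$ on $\myset{x\in X_n:d(x,A_i)<2^{-n}}$, $i=0,1$.

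\begin{mythm}\label{thm_graph}
Let $M$ be an $\alpha$-regular space and $\beta\in(0,+\infty)\setminus[2,\alpha)$. The following are equivalent.
\begin{enumerate}[(a)]
\item $(\Ee_\beta,\Ff_\beta)$ is a regular Dirichlet form on $L^2(M;\mu)$.
\item For all $x_0\ne x_1$ in $M$, there is $u\in\Ff_\beta$ with $u=i$ a.e.\ near $x_i$, $i=0,1$.
\end{enumerate}
If $M$ is compact, then they are also equivalent to
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $\limsup_{n\to+\infty}\Con_n(A_0,A_1)<+\infty$ for all disjoint closed sets $A_0,A_1$.
\end{enumerate}
\end{mythm}

Balls are open, $cB$ is the concentric ball with $c$ times the radius, and $u_A$ is the mean of $u$ over $A$. Constants in $\lesssim$ and $\asymp$ may depend on $\beta$ and on the spaces, but not on functions, points or scales.

Closed bounded subsets of an $\alpha$-regular space are compact, and $\mu(B(x,r))\lesssim r^\alpha$ for all $r>0$. Writing $J(x,y)=d(x,y)^{-\alpha-\beta}$, we have
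\begin{equation}\label{eqn_tail}
\int_{M\setminus B(x,r)}J(x,y)\mu(\md y)\lesssim r^{-\beta}.
\end{equation}
Let $E_r(u)=r^{-\alpha}\iint_{d(x,y)<r}(u(x)-u(y))^2\mu(\md x)\mu(\md y)$. Then $E_r(u)\lesssim\|u\|_2^2$, and summing a geometric series gives
\begin{equation}\label{eqn_scales}
\iint_{d(x,y)<r}(u(x)-u(y))^2J(x,y)\mu(\md x)\mu(\md y)\asymp\sum_{k=0}^\infty(2^{-k}r)^{-\beta}E_{2^{-k}r}(u).
\end{equation}
Let $\Gamma_u(A)=\int_A\int_M(u(x)-u(y))^2J(x,y)\mu(\md y)\mu(\md x)$. By Jensen's inequality,
\begin{equation}\label{eqn_mean}
\int_A(u-u_A)^2\md\mu\lesssim r^\beta\,\Gamma_u(A)\quad\text{if }\diam A\lesssim r\text{ and }\mu(A)\gtrsim r^\alpha.
\end{equation}

The space $\Ff_\beta$ is a Hilbert space with norm $(\Ee_\beta(u)+\|u\|_2^2)^{1/2}$. Normal contractions do not increase $\Ee_\beta$, and bounded functions are dense in $\Ff_\beta$. Let $C_\infty(M)$ be the space of continuous functions vanishing at infinity, and let $\Hh_\beta$ be the closure of the algebra $\Ff_\beta\cap C_\infty(M)$ in $\Ff_\beta$. Define
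$$
\begin{aligned}
I(M)&=\myset{\beta>0:\Ff_\beta\cap C_\infty(M)\text{ is uniformly dense in }C_\infty(M)},\\
N(M)&=\myset{\beta>0:\Hh_\beta\ne\Ff_\beta}.
\end{aligned}
$$
If $u\in\Ff_\beta\cap C_\infty(M)$, then $u-((-\veps)\vee u\wedge\veps)$ has compact support and tends to $u$, uniformly and in $\Ff_\beta$, as $\veps\downarrow0$. Therefore
$$R(M)=I(M)\setminus N(M).$$

\section{Restrictions on the Range}\label{sec_restr}

In this section, we find the possible shapes of $I(M)$ and $N(M)$.

\begin{mythm}\label{thm_restr}
Let $M$ be an $\alpha$-regular space.
\begin{enumerate}[(1)]
\item $I(M)$ is an interval and $(0,2)\subseteq R(M)$.
\item Either $I(M)=(0,+\infty)$ or $I(M)\subseteq(0,2\alpha)$. The latter holds if $M$ is connected. If $M$ is geodesic, then $I(M)\subseteq(0,\alpha+1)$.
\item $N(M)$ is a countable union of intervals.
\end{enumerate}
\end{mythm}

We begin with a sufficient condition for regularity. Say that $M$ satisfies $\Cut$ if there are $C\ge1$ and a sequence of radii $r\downarrow0$ such that, for each of these $r$ and each $x\in M$, some continuous $\vphi$ satisfies
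$$\indi_{B(x,r)}\le\vphi\le\indi_{B(x,Cr)},\qquad\Ee_\beta(\vphi)\le Cr^{\alpha-\beta}.$$
The next lemma is the usual discrete convolution argument, as in \cite[Proposition 2.1]{Mur26}. It matters later that a sequence of radii is enough.

\begin{mylem}\label{lem_cut}
If $\Cut$ holds, then $\beta\in R(M)$.
\end{mylem}

\begin{proof}
Let $r$ be one of the radii, $\myset{x_i}$ an $r$-net, $B_i=B(x_i,r)$, and $\vphi_i$ the cutoff at $x_i$. For $u\in L^2(M;\mu)$, put
$$u_r=\frac{\sum_iu_{B_i}\vphi_i}{\sum_i\vphi_i}\in C_\infty(M).$$
If $u$ is continuous with compact support, then $u_r\in\Ff_\beta$ and $u_r\to u$ uniformly. Hence $\beta\in I(M)$.

Let $u\in\Ff_\beta$. Write $i\approx k$ if $d(x_i,x_k)<(C+2)r$, and let $\omega_k=\max_{i\approx k}|u_{B_i}-u_{B_k}|$. Jensen's inequality and bounded overlap give, for some constant $C'$,
$$r^\alpha\sum_k\omega_k^2+\|u-u_r\|_2^2\lesssim E_{C'r}(u).$$
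For $x\in B_k$ and $d(x,y)<r$, we have $|u_r(x)-u_r(y)|\lesssim\omega_k\sum_{i\approx k}|\vphi_i(x)-\vphi_i(y)|$. So the pairs with $d(x,y)<r$ contribute $\lesssim r^{\alpha-\beta}\sum_k\omega_k^2$ to $\Ee_\beta(u_r)$. By (\ref{eqn_tail}), the other pairs contribute $\lesssim r^{-\beta}\|u-u_r\|_2^2$ to $\Ee_\beta(u-u_r)$. Hence
$$\Ee_\beta(u-u_r)+\|u-u_r\|_2^2\lesssim\iint_{d(x,y)<C'r}(u(x)-u(y))^2J(x,y)\mu(\md x)\mu(\md y)\to0,$$
and $u\in\Hh_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_restr}]
(1) By (\ref{eqn_tail}), the spaces $\Ff_\beta$ decrease in $\beta$, so $I(M)$ is an interval. For $\beta<2$, the functions $(2-d(x,\cdot)/r)_+\wedge1$ verify $\Cut$.

(2) Suppose that $M$ contains no continuum with more than one point. Then closed balls are compact and totally disconnected, so $M$ has a base of compact open sets. In particular, $M$ is not connected. The indicators of compact open sets lie in every $\Ff_\beta$ and span a dense subspace of $C_\infty(M)$. Hence $I(M)=(0,+\infty)$.

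Suppose now that $P\subseteq M$ is a continuum containing points $p\ne q$. We use a chain argument as in \cite{GHL03}. Let $\beta\in I(M)$, and take a continuous $u\in\Ff_\beta$ with $u(p)\ne u(q)$. Among the balls of radius $r$ centered on an $r$-net, there are distinct balls $B_0\ni p,B_1,\ldots,B_n\ni q$ meeting $P$ such that consecutive ones intersect. We have $n\lesssim r^{-\alpha}$, and $n\lesssim r^{-1}$ if $P$ is a geodesic segment. For small $r$,
$$1\lesssim(u_{B_0}-u_{B_n})^2\le n\sum_{i<n}(u_{B_i}-u_{B_{i+1}})^2\lesssim nr^{-\alpha}E_{4r}(u).$$
Thus $E_{4r}(u)\gtrsim r^{2\alpha}$, and $E_{4r}(u)\gtrsim r^{\alpha+1}$ in the geodesic case. By (\ref{eqn_scales}), $\beta<2\alpha$ and $\beta<\alpha+1$, respectively.

(3) Let $\Ee'_\beta$ be the part of $\Ee_\beta$ coming from pairs with $d(x,y)<1$. It is non-decreasing in $\beta$. By (\ref{eqn_tail}), $\Ee'_\beta(u,v)+\int uv\,\md\mu$ is an equivalent inner product on $\Ff_\beta$. Take a dense sequence $\myset{f_n}_{n\ge1}$ in the unit ball of $L^2(M;\mu)$, and define
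$$
\begin{aligned}
F(\beta)&=\sum_n2^{-n}\inf\myset{\Ee'_\beta(u)+\|u-f_n\|_2^2:u\in\Ff_\beta},\\
H(\beta)&=\sum_n2^{-n}\inf\myset{\Ee'_\beta(u)+\|u-f_n\|_2^2:u\in\Ff_\beta\cap C_\infty(M)}.
\end{aligned}
$$
Both functions are non-decreasing, and $0\le F\le H\le1$. If $\Hh_\beta=\Ff_\beta$, then $F(\beta)=H(\beta)$.

Conversely, let $F(\beta)=H(\beta)$. Then, for each $n$, the minima over $\Ff_\beta$ and over $\Hh_\beta$ agree. So the unique minimizer $u_n$ in $\Ff_\beta$ lies in $\Hh_\beta$. It satisfies
$$\Ee'_\beta(u_n,v)+\int u_nv\,\md\mu=\int f_nv\,\md\mu\quad\text{for all }v\in\Ff_\beta.$$
If $v$ is orthogonal to $\Hh_\beta$ for the above inner product, then $\int f_nv\,\md\mu=0$ for all $n$, so $v=0$. Hence $\Hh_\beta=\Ff_\beta$.

We have shown that $N(M)=\myset{F<H}$. A point of this set at which $F$ and $H$ are continuous is an interior point. Since monotone functions have countably many discontinuities, $N(M)$ is the union of an open set and a countable set.
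\end{proof}

\section{Density of Continuous Functions when $\beta\in[\alpha,+\infty)$}\label{sec_dense}

In this section, we show that $N(M)\subseteq[2,\alpha)$ and prove Theorem \ref{thm_graph}.

\begin{mythm}\label{thm_dense}
If $M$ is an $\alpha$-regular space and $\beta\ge\alpha$, then $\Hh_\beta=\Ff_\beta$.
\end{mythm}

The new case is $\beta=\alpha$. There may be no cutoff function of finite energy, so we cut test functions sharply along a well chosen sphere.

\begin{mylem}\label{lem_max}
Let $\beta=\alpha$, $u\in\Ff_\alpha$, $x_0\in M$, $0<4r<\diam M$ and $L\ge0$. Assume that $\Ee_\alpha(u,\vphi)\le L\int\vphi\,\md\mu$ for all non-negative $\vphi\in\Ff_\alpha$ vanishing outside $B(x_0,2r)$. Then
$$u\le u_{B(x_0,r)}+C\left(\Gamma_u(B(x_0,4r))^{1/2}+Lr^\alpha\right)\quad\text{a.e.\ on }B(x_0,r),$$
where $C$ depends only on $M$.
\end{mylem}

\begin{proof}
Let $\veps^2=\Gamma_u(B(x_0,4r))$, and let $\nu$ be the image of $\Gamma_u|_{B(x_0,4r)}$ under $d(x_0,\cdot)$. By the weak type maximal inequality on $\R$, there is $\rho\in(r,2r)$ such that
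$$\nu([\rho-t,\rho+t])\lesssim\veps^2t/r\quad\text{for all }t>0.$$
Let $U=B(x_0,\rho)$. For $x\in U$, put $s(x)=\rho-d(x_0,x)\in(0,2r)$ and $B_x=B(x,s(x))\subseteq U$.

First, we estimate $u_{B_x}$. Choose $n\ge0$ with $r\le2^ns(x)<2r$. For $0\le j\le n$, the ball $2^jB_x$ lies in $B(x_0,4r)$, and $|d(x_0,\cdot)-\rho|\le2^{j+1}s(x)$ on it. Hence $\Gamma_u(2^jB_x)\lesssim2^{j-n}\veps^2$. By (\ref{eqn_mean}),
$$|u_{B_x}-u_{2^nB_x}|\lesssim\sum_{j=1}^n\Gamma_u(2^jB_x)^{1/2}\lesssim\veps.$$
Again by (\ref{eqn_mean}), both $u_{2^nB_x}$ and $u_{B(x_0,r)}$ differ from $u_{B(x_0,4r)}$ by $\lesssim\veps$. Therefore
$$u_{B_x}\le t_0:=u_{B(x_0,r)}+C_1\veps\quad\text{for all }x\in U.$$

Next, let $\eta>0$ and $t=t_0+\eta$. Write $u-t=\vphi+\psi-w$, where
$$\vphi=(u-t)_+\indi_U,\qquad\psi=(u-t)_+\indi_{M\setminus U},\qquad w=(t-u)_+.$$
For $x\in U$, Jensen's inequality gives
$$\vphi(x)^2\le(u(x)-u_{B_x})^2\lesssim s(x)^\alpha\int_{B_x}(u(x)-u(y))^2J(x,y)\mu(\md y).$$
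By (\ref{eqn_tail}), $\Ee_\alpha(\vphi)\lesssim\Ee_\alpha(u)+\int_U\vphi^2s^{-\alpha}\md\mu\lesssim\Ee_\alpha(u)$. So $\vphi$ is an allowed test function.

At each point at most one of $\vphi,\psi,w$ is non-zero. Hence
$$(u(x)-u(y))(\vphi(x)-\vphi(y))=(\vphi(x)-\vphi(y))^2+\vphi(x)(w-\psi)(y)+\vphi(y)(w-\psi)(x).$$
Since $\vphi(x)w(y)\le(u(x)-u(y))^2$, the terms with $w$ are integrable against $J$. By the identity, so are the terms with $\psi$. Thus
\begin{equation}\label{eqn_test}
L\int_U\vphi\,\md\mu\ge\Ee_\alpha(u,\vphi)\ge2\int_U\vphi(x)\int_M(w-\psi)(y)J(x,y)\mu(\md y)\mu(\md x).
\end{equation}

Finally, we estimate the inner integral for $x\in U$. We have
$$\int_Mw(y)J(x,y)\mu(\md y)\ge s(x)^{-2\alpha}\int_{B_x}(t-u)\md\mu\ge c\eta\,s(x)^{-\alpha}.$$
If $z\in B_x$ and $y\notin B_x$, then $J(x,y)\le4^\alpha J(z,y)$. Since $\psi\le|u-u_{B_x}|\indi_{M\setminus B_x}$, we get
$$\int_M\psi(y)^2J(x,y)\mu(\md y)\le\frac{4^\alpha\,\Gamma_u(B_x)}{\mu(B_x)}\lesssim\veps^2s(x)^{-\alpha}.$$
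By the Cauchy--Schwarz inequality and (\ref{eqn_tail}), $\int_M\psi(y)J(x,y)\mu(\md y)\le C_2\veps\,s(x)^{-\alpha}$. Now (\ref{eqn_test}) gives
$$L\int_U\vphi\,\md\mu\ge2(c\eta-C_2\veps)\int_U\vphi\,s^{-\alpha}\md\mu.$$
As $s<2r$, this forces $\vphi=0$ a.e.\ whenever $c\eta>C_2\veps+L(2r)^\alpha$.
\end{proof}

For $f\in L^2(M;\mu)$ and $\lambda>0$, let $P_\lambda f$ be the minimizer of $\Ee_\alpha(u)+\lambda\|u-f\|_2^2$ in $\Ff_\alpha$. It satisfies
\begin{equation}\label{eqn_res}
\Ee_\alpha(P_\lambda f,\vphi)=\lambda\int(f-P_\lambda f)\vphi\,\md\mu\quad\text{for all }\vphi\in\Ff_\alpha.
\end{equation}
By truncation, if $f$ takes values in a closed interval containing $0$, then so does $P_\lambda f$. If $f\in\Ff_\alpha$, then $\Ee_\alpha(P_\lambda f)+\lambda\|P_\lambda f-f\|_2^2\le\Ee_\alpha(f)$, which implies that $P_\lambda f\to f$ in $\Ff_\alpha$ as $\lambda\to+\infty$.

\begin{proof}[Proof of Theorem \ref{thm_dense}]
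Suppose that $u\in L^2(M;\mu)$ satisfies
\begin{equation}\label{eqn_osc}
\lim_{r\downarrow0}\sup_{x\in M}\|u-u_{B(x,r)}\|_{L^\infty(B(x,r))}=0.
\end{equation}
Then $u$ has a uniformly continuous version. Being square integrable, this version lies in $C_\infty(M)$.

Let $\beta>\alpha$ and $u\in\Ff_\beta$. Summing (\ref{eqn_mean}) over dyadic balls at Lebesgue points gives the known estimate $|u-u_{B(x,r)}|\lesssim r^{(\beta-\alpha)/2}\Ee_\beta(u)^{1/2}$ a.e.\ on $B(x,r)$. Hence $\Ff_\beta\subseteq C_\infty(M)$.

Let $\beta=\alpha$, $f\in L^2\cap L^\infty$ and $u=P_\lambda f$. By (\ref{eqn_res}), Lemma \ref{lem_max} applies to $\pm u$ with $L=2\lambda\|f\|_\infty$. The measure $\Gamma_u$ is finite and absolutely continuous with respect to $\mu$, so $\Gamma_u(B(x,4r))\to0$ uniformly in $x$. Hence (\ref{eqn_osc}) holds and $P_\lambda f\in C_\infty(M)$. If $v\in\Ff_\alpha$ is orthogonal to $\Hh_\alpha$, then (\ref{eqn_res}) with $\lambda=1$ gives $\int fv\,\md\mu=0$ for all such $f$. So $v=0$.
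\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_graph}]
Let $\beta\in I(M)$. By truncation, for disjoint compact sets $A_0,A_1$ there is $u\in\Ff_\beta$ equal to $i$ near $A_i$. This gives (b). If $M$ is compact, put $f(x)=u_{B(x,2^{-k})}$ for $x\in X_k$. The edges of level $k$ contribute $\lesssim2^{k\beta}E_{5\cdot2^{-k}}(u)$ to the energy of $f$. So (c) follows from (\ref{eqn_scales}). In particular, (a) implies (b) and (c).

Assume (c), and let $A_0,A_1$ be disjoint closed balls around $x_0,x_1$. Let $f$ be a minimizer for $\Con_n(A_0,A_1)$ with $0\le f\le1$, and let $a_k^2$ be its energy on the edges of level $k$. Put $u_{n,k}=f\circ p_k$, where $p_k:M\to X_k$ is a Borel nearest point map. Then
$$\|u_{n,k+1}-u_{n,k}\|_2^2\lesssim2^{-k\beta}a_k^2\quad(k<n),\qquad E_{2^{-k}}(u_{n,k})\lesssim2^{-k\beta}a_k^2\quad(k\le n).$$
Hence $\left(2^{k\beta}E_{2^{-k}}(u_{n,n})\right)^{1/2}\lesssim\sum_{j=k}^n2^{-(j-k)\beta/2}a_j$. By Young's inequality,
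$$\sum_{k=0}^n2^{k\beta}E_{2^{-k}}(u_{n,n})\lesssim\Con_n(A_0,A_1).$$
Each $E_r$ is weakly lower semicontinuous on $L^2(M;\mu)$. By (\ref{eqn_tail}) and (\ref{eqn_scales}), a weak limit point of $\myset{u_{n,n}}$ lies in $\Ff_\beta$. It equals $i$ on $A_i$, so (b) holds.

Assume (b). For $\beta<2$, (a) holds by Theorem \ref{thm_restr}. For $\beta\ge\alpha$, by Theorem \ref{thm_dense} and the Stone--Weierstrass theorem, it is enough to find $v\in\Ff_\beta\cap C_\infty(M)$ with $v(x_0)<1/2<v(x_1)$. Take $u$ as in (b) with $0\le u\le1$. If $\beta>\alpha$, let $v=u$. If $\beta=\alpha$, then by (\ref{eqn_res}), Lemma \ref{lem_max} applies with $L=0$ to $P_\lambda u$ near $x_0$ and to $-P_\lambda u$ near $x_1$. Since $P_\lambda u$ is continuous and tends to $u$ in $\Ff_\alpha$, for all small $r$ we have
$$\limsup_{\lambda\to+\infty}|P_\lambda u(x_i)-i|\le C\,\Gamma_u(B(x_i,4r))^{1/2},\quad i=0,1.$$
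The right-hand side tends to $0$ with $r$. So $v=P_\lambda u$ works for large $\lambda$.
\end{proof}

\section{Cable Spaces}\label{sec_cable}

In this section, we build an $\alpha$-regular space from a graph with variable mesh, and reduce the form (\ref{eqn_form}) on it to a form on the vertex set.

A \emph{wire of type $I$} is a compact $\alpha$-regular space $W$ such that $I(W)=I$ and $\Cut$ holds for all $\beta\in I$. By Lemma \ref{lem_cut}, $R(W)=I$. Wires of all types will be constructed in Section \ref{sec_I}. Here we fix one, scale it to have diameter $1$, and choose two \emph{terminals} $p,q\in W$ with $d(p,q)=1$.

Let $\alpha>1$. We use the following published result. There is a compact geodesic $\alpha$-regular space $(Z,d,\mu_Z)$ such that
\begin{equation}\label{eqn_PI}
\int_B(F-F_B)^2\md\mu_Z\lesssim r^2\int_B(\Lip F)^2\md\mu_Z
\end{equation}
for all balls $B$ of radius $r$ and all Lipschitz functions $F$, where $\Lip F$ is the pointwise upper Lipschitz constant. Laakso \cite{Laa00} constructed such a space with a weak $(1,1)$-Poincar\'e inequality, and on a doubling geodesic space this implies (\ref{eqn_PI}) by Haj\l asz and Koskela \cite{HK95}. We normalize $\diam Z=1$ and fix an isometric embedding $\gamma:[0,1]\to Z$.

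Let $\sigma:Z\to[0,+\infty)$ be a $1$-Lipschitz function whose zero set $S$ is non-empty and $\mu_Z$-null. Put $\delta=\sigma/100$. Let $V\subseteq Z\setminus S$ be a maximal set such that the balls $B(v,\delta(v))$, $v\in V$, are disjoint. Distinct points $v,w\in V\cup S$ satisfy $d(v,w)\ge\delta(v)$. For each $z\in Z\setminus S$ there is $v\in V$ with $d(z,v)<\delta(z)+\delta(v)$, and hence with
\begin{equation}\label{eqn_cover}
d(z,v)<2.1\min\myset{\delta(z),\delta(v)}.
\end{equation}
Only finitely many points of $V$ lie outside any neighborhood of $S$, so $V\cup S$ is compact. Let $m$ be the measure on $V$ given by $m(v)=\delta(v)^\alpha$. Then
\begin{equation}\label{eqn_m}
m(B(z,r))\lesssim r^\alpha\ \text{ if }\delta(z)\le r,\qquad m(B(z,r))\gtrsim r^\alpha\ \text{ if }\sigma(z)/20\le r\le1.
\end{equation}
Indeed, in the first case the disjoint balls $B(v,\delta(v))$ with $v\in B(z,r)$ lie in $B(z,3r)$. In the second case, by (\ref{eqn_cover}), the balls $B(v,3\delta(v))$ with $v\in B(z,r)$ cover $B(z,r/2)\setminus S$.

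Join distinct $v,w\in V$ by an edge $e=vw$ if $B(v,3\delta(v))$ meets $B(w,3\delta(w))$. Its length $\ell_e=d(v,w)$ satisfies $\delta(v)\le\ell_e\le7\delta(v)$. Degrees are bounded, and no vertex is isolated since $Z$ is connected.

For each edge $e=vw$, take a copy $W_e$ of $W$ with the metric multiplied by $\ell_e$ and the measure by $\ell_e^\alpha$. Identify its terminals with $v$ and $w$. The \emph{cable space} is
$$M=S\cup\bigcup_eW_e,$$
and $\mu$ is the sum of the measures on the $W_e$. We keep the given metrics on $V\cup S$ and on each $W_e$. For $x\in W_e$ and $y\in W_{e'}$ with $e\ne e'$, we set
$$d(x,y)=\min\myset{d(x,v)+d(v,v')+d(v',y):v\text{ a terminal of }W_e,\ v'\text{ a terminal of }W_{e'}}.$$
For $y\in S$ we use the same formula with $v'=y$. This is a metric, because the two terminals of $W_e$ have the same distance in $W_e$ as in $Z$. Let $Q_v$ be the union of the wires at $v$. Then $\diam Q_v\asymp\delta(v)$ and $\mu(Q_v)\asymp m(v)$.

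\begin{myprop}\label{prop_geom}
$M$ is a compact $\alpha$-regular space. If $W$ is connected, then so is $M$. If $W$ is geodesic, then $d$ is bi-Lipschitz equivalent to a geodesic metric on $M$.
\end{myprop}

\begin{proof}
All but finitely many wires lie in any given neighborhood of $S$, so $M$ is compact.

Let $x\in M$ and $r\le1$. Each wire contributes $\lesssim r^\alpha$ to $\mu(B(x,r))$. With at most one exception, a wire meeting $B(x,r)$ has a terminal $v$ in this ball. The terminals with $\delta(v)>r$ are $r$-separated, so their number is bounded. The others have total $m$-measure $\lesssim r^\alpha$ by (\ref{eqn_m}). Hence $\mu(B(x,r))\lesssim r^\alpha$.

If $x\in W_e$ with $\ell_e\ge r/100$, then $\mu(B(x,r)\cap W_e)\gtrsim r^\alpha$. Otherwise there is $z\in V\cup S$ with $d(x,z)\le r/100$ and $\sigma(z)\le r$. Then $Q_v\subseteq B(x,r)$ for all $v\in V\cap B(z,r/2)$, and (\ref{eqn_m}) gives $\mu(B(x,r))\gtrsim r^\alpha$.

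Let $z\ne z'$ be points of $V\cup S$, let $L=d(z,z')$ and $0<\veps<L$. On a geodesic of $Z$ from $z$ to $z'$ we have $\delta\le2L$. Choose consecutive points $z=z_0,\ldots,z_n=z'$ on it with steps $t_i=\frac12\max\myset{\delta(z_i),\veps}$, the last step being possibly shorter. Then $\sum_{i<n}t_i\le2L$. Let $v_i=z_i$ if $z_i\in V\cup S$, and otherwise choose $v_i$ for $z_i$ by (\ref{eqn_cover}). We have $d(v_i,v_{i+1})\le10t_i$. If $\delta(z_i)\le\veps$, this is at most $5\veps$. If $\delta(z_i)>\veps$, then
$$z_{i+1}\in B(v_i,3\delta(v_i))\cap B(v_{i+1},3\delta(v_{i+1})),$$
so $v_i$ and $v_{i+1}$ are equal or joined by a wire.

If $W$ is connected, it follows that any two points of $M$ are joined by chains with arbitrarily small steps. As $M$ is compact, it is connected. If $W$ is geodesic, the chains from $z$ to $z'$ can be taken of total length at most $20L$. By the Arzel\`a--Ascoli argument, they give a curve of length at most $20L$. By the definition of $d$, the length metric of $M$ then lies between $d$ and $20d$. It is geodesic by compactness.
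\end{proof}

A bi-Lipschitz change of metric preserves $\alpha$-regularity, $I(M)$, $N(M)$ and $\Cut$. So we may always compute with $d$.

For $f:V\to\R$ and $A\subseteq Z$, define
$$\Lambda_f(v)=\sum_{w\in V\setminus\myset{v}}\frac{(f(v)-f(w))^2}{d(v,w)^{\alpha+\beta}}m(w),\qquad D(f;A)=\int_A\Lambda_f\,\md m,\qquad D(f)=D(f;Z).$$
Let $\Dd$ be the algebra of bounded functions $f$ with $D(f)<+\infty$. For $u\in L^2(M;\mu)$, define $\Pi u(v)=u_{Q_v}$. If $v\ne w$, $x\in Q_v$ and $y\in Q_w$, then $d(x,y)\lesssim d(v,w)$. So Jensen's inequality gives, for every $\beta>0$,
\begin{equation}\label{eqn_down}
D(\Pi u)\lesssim\Ee_\beta(u).
\end{equation}

For $\beta\in I(W)$ we can also go from $V$ to $M$. Fix a continuous $h\in\Ff_\beta(W)$ with $0\le h\le1$, $h=0$ near $p$ and $h=1$ near $q$. If $v,w$ are the terminals of $W_e$ corresponding to $p,q$, let
$$\widehat f=f(v)+(f(w)-f(v))h\quad\text{on }W_e.$$
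If $f$ extends continuously to $V\cup S$, then $\widehat f$ extends continuously to $M$.

\begin{myprop}\label{prop_transfer}
Let $\beta\in I(W)$.
\begin{enumerate}[(1)]
\item $\Ee_\beta(\widehat f)\lesssim D(f)$ for all $f\in\Dd$.
\item If $\beta<\alpha$ and $\widehat f\in\Hh_\beta$ for all $f\in\Dd$, then $\Hh_\beta=\Ff_\beta$.
\end{enumerate}
\end{myprop}

The proof uses a Hardy inequality at the terminals.

\begin{mylem}\label{lem_Hardy}
If $\beta<\alpha$ and $x_0\in W$, then on $W$ we have
$$\int_Wg^2d(x_0,\cdot)^{-\beta}\md\mu\lesssim\Ee_\beta(g)+\|g\|_2^2\quad\text{for all }g\in\Ff_\beta(W).$$
\end{mylem}

\begin{proof}
For $k\ge0$, let $B_k=B(x_0,2^{1-k})$ and
$$a_k^2=2^{k\beta}\int_{B_k}(g-g_{B_k})^2\md\mu,\qquad b_k=2^{-k(\alpha-\beta)/2}|g_{B_k}|.$$
We have $a_k^2\lesssim2^{k\beta}E_{2^{2-k}}(g)$, so $\sum_ka_k^2\lesssim\Ee_\beta(g)$ by (\ref{eqn_scales}). Also $b_{k+1}\le2^{-(\alpha-\beta)/2}b_k+Ca_k$, so $\sum_kb_k^2\lesssim b_0^2+\sum_ka_k^2$. The integral in the statement is $\lesssim\sum_k(a_k^2+b_k^2)$.
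\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_transfer}]
(1) For $e=vw$, let $\Delta_e=|f(v)-f(w)|$. Then $\sum_e\Delta_e^2\ell_e^{\alpha-\beta}\lesssim D(f)$. By scaling, this controls the pairs of points lying in the same wire.

Let $x\in W_e$ and $y\in W_{e'}$ with $e\ne e'$, and let $v,v'$ be terminals realizing $d(x,y)$. Then
$$|\widehat f(x)-\widehat f(y)|\le|\widehat f(x)-f(v)|+|f(v)-f(v')|+|f(v')-\widehat f(y)|.$$
The first term is at most $\Delta_e$. Since $h$ is constant near the terminals, it vanishes unless $d(x,y)\ge d(x,v)\gtrsim\ell_e$. By (\ref{eqn_tail}), it contributes $\lesssim\sum_e\Delta_e^2\ell_e^{\alpha-\beta}$ to the energy. The third term is symmetric. The second contributes $\lesssim D(f)$, since $d(x,y)\ge d(v,v')$ and $\mu(Q_v)\asymp m(v)$.

(2) For a function $g$ on $M$, let
$$\|g\|_e^2=\int_{W_e}\int_{W_e}(g(x)-g(y))^2J(x,y)\mu(\md x)\mu(\md y)+\ell_e^{-\beta}\int_{W_e}g^2\md\mu.$$
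The distance from $x\in W_e$ to $M\setminus W_e$ is at least its distance to the terminals. So (\ref{eqn_tail}) and Lemma \ref{lem_Hardy} give
\begin{equation}\label{eqn_sum}
\Ee_\beta(g)+\|g\|_2^2\lesssim\sum_e\|g\|_e^2.
\end{equation}
Continuous functions are dense in $\Ff_\beta(W)$ by Lemma \ref{lem_cut}. Since $\beta<\alpha$, the cutoffs at $p$ and $q$ given by $\Cut$ tend to $0$ in $\Ff_\beta(W)$. Subtracting multiples of them, we see that continuous functions vanishing at $p$ and $q$ are dense. By (\ref{eqn_sum}), every $g$ with $\sum_e\|g\|_e^2<+\infty$ is therefore a limit of continuous functions supported on finitely many wires, and so lies in $\Hh_\beta$.

Let $u\in\Ff_\beta$ be bounded. Then $f=\Pi u\in\Dd$, and $g=u-\widehat f\in\Ff_\beta$. On $W_e$ with $e=vw$, we have $|g|\le|u-u_{Q_v}|+|u-u_{Q_w}|$. By (\ref{eqn_mean}),
$$\sum_e\|g\|_e^2\lesssim\Ee_\beta(g)+\sum_v\Gamma_u(Q_v)<+\infty.$$
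Hence $u=g+\widehat f\in\Hh_\beta$. Bounded functions are dense, so $\Hh_\beta=\Ff_\beta$.
\end{proof}

\section{Energy Estimates on $V$}\label{sec_energy}

In this section, we bound $D$ from above and below in terms of $\sigma$. Balls are taken in $Z$, and means of functions on $V$ are taken with respect to $m$.

For $v\in V$, the measure $m(B(v,t)\setminus\myset{v})$ vanishes for $t\le\delta(v)$ and is always $\lesssim t^\alpha$. Hence the analogue of (\ref{eqn_tail}) holds for $m$ at the points of $V$. Moreover,
\begin{equation}\label{eqn_layer}
\Lambda_f(v)=(\alpha+\beta)\int_0^\infty\left(\int_{B(v,t)}(f(v)-f)^2\md m\right)t^{-\alpha-\beta-1}\md t.
\end{equation}
Suppose that $|f(v)-f(w)|\lesssim1\wedge(d(v,w)/r)$ for all $w\in V$. We split the integral at $10^{-4}r$ and rescale $t$ by $100$ in the first part. This gives
\begin{equation}\label{eqn_Lip}
\Lambda_f(v)\lesssim r^{-\beta}+r^{-2}\int_0^{r/100}\indi_{\myset{\sigma(v)<t}}\,t^{1-\beta}\md t.
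\end{equation}
Let
$$\vphi_{z,r}=(2-d(z,\cdot)/r)_+\wedge1,\qquad A(z,r)=B(z,4r)\setminus B(z,r/2).$$

\begin{mylem}\label{lem_upper}
If $\sigma(z)\le r$ and $g\in\Dd$, then
$$D(g\vphi_{z,r})\lesssim D(g)+\|g\|_\infty^2r^{\alpha-\beta}+r^{-2}\int_0^{r/100}\left(\int_{A(z,r)\cap\myset{\sigma<t}}g^2\md m\right)t^{1-\beta}\md t.$$
\end{mylem}

\begin{proof}
Write $\vphi=\vphi_{z,r}$. Then $D(g\vphi)\le2D(g)+2\int g^2\Lambda_\vphi\,\md m$. If $v\notin A(z,r)$ and $\vphi(v)\ne\vphi(w)$, then $d(v,w)\ge r/2$ and one of $v,w$ lies in $B(z,2r)$. By (\ref{eqn_m}), such pairs contribute $\lesssim\|g\|_\infty^2r^{\alpha-\beta}$. For $v\in A(z,r)$, use (\ref{eqn_Lip}) and (\ref{eqn_m}).
\end{proof}

For the lower bound, put
$$D_t(f;A)=t^{-\alpha}\int_A\int_{B(v,t)}(f(v)-f(w))^2m(\md w)m(\md v),\qquad\kappa_\beta(r,s)=r^{\alpha-2}\int_s^rt^{1-\beta}\md t.$$
By (\ref{eqn_layer}), $D(f;A)=(\alpha+\beta)\int_0^\infty D_t(f;A)t^{-\beta-1}\md t$. The number $\kappa_\beta(r,s)$ plays the role of the conductance of a ball with radius $r$ and mesh $s$.

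\begin{mylem}\label{lem_lower}
Let $B$ be a ball of radius $r\le1$. If $0<t\le r$ and $\sigma\le2t$ on $B$, then
\begin{equation}\label{eqn_PIt}
\int_B(f-f_B)^2\md m\lesssim(r/t)^2D_{3t}(f;\tfrac32B).
\end{equation}
If $0<s<r$ and $\sigma\le s$ on $B$, then
\begin{equation}\label{eqn_PIk}
\kappa_\beta(r,s)\,r^{-\alpha}\int_B(f-f_B)^2\md m\lesssim D(f;\tfrac32B).
\end{equation}
\end{mylem}

\begin{proof}
Let $\myset{z_i}$ be a $(t/2)$-net of $B$, and let $B_i=B(z_i,t/2)\subseteq\frac32B$. By (\ref{eqn_m}), $m(B_i)\asymp t^\alpha$. Since $Z$ is geodesic, $\mu_Z(B\cap B_i)\asymp t^\alpha$. Let $\omega_k$ be the maximum of $|f_{B_i}-f_{B_k}|$ over all $i$ with $d(z_i,z_k)<3t/2$. By Jensen's inequality and bounded overlap,
\begin{equation}\label{eqn_omega}
\sum_k\left(t^\alpha\omega_k^2+\int_{B_k}(f-f_{B_k})^2\md m\right)\lesssim D_{3t}(f;\tfrac32B).
\end{equation}
Take a partition of unity $\myset{\psi_i}$ on $B$ such that $\psi_i$ is $(C/t)$-Lipschitz and vanishes outside $2B_i$. Let $F=\sum_if_{B_i}\psi_i$, extended to a Lipschitz function on $Z$. On $B\cap B_k$ we have $|F-f_{B_k}|\le\omega_k$ and $\Lip F\lesssim\omega_k/t$. If $c$ is the $\mu_Z$-mean of $F$ over $B$, then (\ref{eqn_PI}) gives
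$$t^\alpha\sum_k(f_{B_k}-c)^2\lesssim\int_B(F-c)^2\md\mu_Z+t^\alpha\sum_k\omega_k^2\lesssim(r/t)^2t^\alpha\sum_k\omega_k^2.$$
The $B_k$ cover $B$, so this and (\ref{eqn_omega}) imply (\ref{eqn_PIt}). To obtain (\ref{eqn_PIk}), multiply (\ref{eqn_PIt}) by $r^{-2}t^{1-\beta}$ and integrate over $s<t<r$.
\end{proof}

We need two properties of $\kappa_\beta$. For $\beta\ge2$, the function $\kappa_\beta(r,\cdot)$ maps $(0,r)$ onto $(0,+\infty)$, so we can prescribe its value by choosing $s$. Also,
\begin{equation}\label{eqn_kappa}
\kappa_\beta(r,s)\le r^{\beta'-\beta}\kappa_{\beta'}(r,s)\quad\text{for }\beta\le\beta'.
\end{equation}

Both of our applications use a function $\sigma$ of the following form. Let $S$ be a non-empty closed null set. Let $\Bb$ be a family of balls $B=B(z_B,r_B)$, all but finitely many of which lie in any given neighborhood of $S$. Assign to each $B\in\Bb$ a \emph{mesh} $s_B\in(0,r_B)$, and define
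\begin{equation}\label{eqn_sigma}
\sigma=d(\cdot,S)\wedge\inf_{B\in\Bb}\left(s_B+d(\cdot,B)\right).
\end{equation}
This function is $1$-Lipschitz, its zero set is $S$, and $\sigma\le s_B$ on $B$. Write $B^t=B(z_B,r_B+t)$ and $\kappa_\beta(B)=\kappa_\beta(r_B,s_B)$. Since $Z$ is geodesic, $\sigma\le2t$ on $B^t$ when $t\ge s_B$. Moreover,
\begin{equation}\label{eqn_level}
\myset{\sigma<t}\subseteq\myset{d(\cdot,S)<t}\cup\bigcup_{B\in\Bb:s_B<t}B^t.
\end{equation}

\section{Spaces with Prescribed $I(M)$}\label{sec_I}

In this section, we construct wires of every type allowed by Theorem \ref{thm_restr}.

\begin{mythm}\label{thm_wire}
Let $\alpha>0$ and let $I$ be an interval.
\begin{enumerate}[(1)]
\item If $(0,2)\subseteq I\subseteq(0,\alpha+1)$, then there is a geodesic $\alpha$-regular wire of type $I$.
\item If $(0,2)\subseteq I\subseteq(0,2\alpha)$, then there is a connected $\alpha$-regular wire of type $I$.
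\item There is an $\alpha$-regular wire of type $(0,+\infty)$.
\end{enumerate}
\end{mythm}

We start from the tree used in \cite{Mur24}, which is a variant of the continuum self-similar tree of \cite{BT21}.

\begin{mylem}\label{lem_tree}
For $\alpha\ge1$, there is a geodesic $\alpha$-regular wire $T$ of type $(0,\alpha+1)$ and diameter $1$. Moreover, for $\beta<\alpha+1$, all $x\in T$ and all $r\le1$, there is a continuous $\vphi$ with $\indi_{B(x,r)}\le\vphi\le\indi_{B(x,6r)}$ and $\Ee_\beta(\vphi)\lesssim r^{\alpha-\beta}$.
\end{mylem}

\begin{proof}
Choose $k_n\in\myset{\lfloor2^\alpha\rfloor,\lceil2^\alpha\rceil}$ with $k_0\cdots k_{n-1}\asymp2^{n\alpha}$. Let $T_0=[0,1]$. To obtain $T_{n+1}$ from $T_n$, bisect each edge and attach $k_n-2$ new edges of length $2^{-n-1}$ at its midpoint. Let $T$ be the completion of $\bigcup_nT_n$. It is a compact geodesic tree.

Each edge of $T_n$ generates a closed cell of diameter $2^{-n}$, and we give this cell mass $(k_0\cdots k_{n-1})^{-1}$. These cells meet only at vertices of $T_n$, and degrees are bounded. So a closed ball of radius $2^{-n}$ contains one such cell and meets boundedly many. Hence $T$ is $\alpha$-regular.

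Let $r=2^{-n}$. Put $\vphi=1$ at the endpoints of those edges of $T_n$ whose cells meet $B(x,r)$, and $\vphi=0$ at the other vertices of $T_n$. Extend $\vphi$ linearly along the edges, and compose it with the nearest point projection $T\to T_n$. Then $\vphi$ is $(1/r)$-Lipschitz and $\indi_{B(x,r)}\le\vphi\le\indi_{B(x,3r)}$.

If $\vphi(y)\ne\vphi(z)$, then the arc from $y$ to $z$ meets one of the boundedly many edges of $T_n$ on which $\vphi$ is not constant. For $t\le r$, the $t$-neighborhood of these edges has measure $\lesssim rt^{\alpha-1}$. Hence $E_t(\vphi)\lesssim t^{\alpha+1}/r$. By (\ref{eqn_tail}) and (\ref{eqn_scales}), $\Ee_\beta(\vphi)\lesssim r^{\alpha-\beta}$ for $\beta<\alpha+1$. A general radius is rounded up to a power of $2$. By Lemma \ref{lem_cut} and Theorem \ref{thm_restr}, $I(T)=(0,\alpha+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_wire}]
(1) Let $b=\sup I$. By Lemma \ref{lem_tree}, we may assume that $2\le b<\alpha+1$. Then $\alpha>1$, so $S=\gamma([0,1])$ is a null set in $Z$.

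We choose $r_1>s_1>r_2>s_2>\ldots$ inductively, with each $1/r_j$ an integer and $r_1=1/10$. Write $\eta_j=1/\log(1/r_j)$ and $q_j(\beta)=r_j\kappa_\beta(r_j,s_j)$. Given $r_j$, define $s_j$ by
$$q_j(b)=\begin{cases}\eta_j,&\text{if }b\in I,\\1,&\text{if }b\notin I.\end{cases}$$
Then take $r_{j+1}\le s_j/2$ so small that $\eta_{j+1}\le2^{-j}s_j^{\alpha+1}$. By (\ref{eqn_kappa}), $q_j(\beta)\lesssim\eta_j$ for $\beta\in I$, and $q_j(\beta)\gtrsim1$ for $\beta\notin I$. In particular,
\begin{equation}\label{eqn_q}
\sum_{i>j}q_i(\beta)\lesssim s_j^{\alpha+1}\quad\text{for }\beta\in I.
\end{equation}
Let $\Bb$ consist of the balls $B_{j,l}=B(\gamma(lr_j),r_j)$, $0\le l\le1/r_j$, where $B_{j,l}$ has mesh $s_j$. Let $M$ be the cable space with $W=T$ and with $\sigma$ given by (\ref{eqn_sigma}).

First, let $\beta\notin I$. Let $u\in\Ff_\beta$ be continuous and $f=\Pi u$. Then $D(f)<+\infty$ by (\ref{eqn_down}). The set $B_{j,l}\cap B_{j,l+1}$ contains a ball of radius $r_j/2$ centered on $S$, so its $m$-measure is $\asymp r_j^\alpha$. By (\ref{eqn_PIk}) and bounded overlap,
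$$q_j(\beta)\left(f_{B_{j,0}}-f_{B_{j,1/r_j}}\right)^2\le\kappa_\beta(r_j,s_j)\sum_l\left(f_{B_{j,l}}-f_{B_{j,l+1}}\right)^2\lesssim D(f;\myset{d(\cdot,S)<2r_j}).$$
The right-hand side tends to $0$ as $j\to+\infty$. Hence $u(\gamma(0))=u(\gamma(1))$, and $\beta\notin I(M)$.

Next, let $\beta\in I$. We verify $\Cut$ along the radii $\rho=10^{-4}r$, where $r=s_j$. Let $x\in M$. If $x\in S$, let $z=x$. Otherwise let $z$ be the nearest terminal of a wire containing $x$.

Suppose that $\sigma(z)\le r$. Since $\ell_e\le7\delta(v)$ for every edge $e$ at $v$, the continuous function $\widehat{\vphi_{z,r}}$ equals $1$ on $B(x,r/2)$ and vanishes outside $B(x,3r)$. For $t<r$, by (\ref{eqn_level}),
$$\myset{\sigma<t}\subseteq\myset{d(\cdot,S)<2t}\cup\bigcup_{i>j:\ s_i<t<r_i}\myset{d(\cdot,S)<2r_i}.$$
For $t\le r$, the set $B(z,4r)\cap\myset{d(\cdot,S)<2t}$ is covered by $\lesssim r/t$ balls of radius $3t$ centered on $S$. So its $m$-measure is $\lesssim rt^{\alpha-1}$. Proposition \ref{prop_transfer}, Lemma \ref{lem_upper} with $g=1$, and (\ref{eqn_q}) now give
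$$\Ee_\beta(\widehat{\vphi_{z,r}})\lesssim r^{\alpha-\beta}+\frac1r\int_0^rt^{\alpha-\beta}\md t+\frac1r\sum_{i>j}q_i(\beta)\lesssim r^{\alpha-\beta}.$$

Suppose that $\sigma(z)>r$. Then $\delta(z)>100\rho$, so all wires at $z$ are longer than $100\rho$. We use the cutoffs of Lemma \ref{lem_tree}. If $d(x,z)\ge7\rho$, take the cutoff for $B(x,\rho)$ in the wire of $x$. If $d(x,z)<7\rho$, take the cutoff for $B(z,8\rho)$ in each wire at $z$. Extend by zero. The resulting function is continuous, equals $1$ on $B(x,\rho)$ and vanishes outside $B(x,55\rho)$. It takes equal values at any two points which lie in different wires and have distance less than $\rho$. By Lemma \ref{lem_tree} and (\ref{eqn_tail}), its energy is $\lesssim\rho^{\alpha-\beta}$.

Hence $M$ is a wire of type $I$. By Proposition \ref{prop_geom}, it can be made geodesic.

(2) Let $b=\sup I$ and $\theta=2/b\le1$. Then $\theta I$ is $(0,2)$ or $(0,2]$. Also $\theta\alpha\ge1$, and equality forces $\theta I=(0,2)$. By (1), there is a geodesic $\theta\alpha$-regular wire $(W,d)$ of type $\theta I$. The space $(W,d^\theta)$ is connected and $\alpha$-regular, and its form of index $\beta$ is the form of index $\theta\beta$ on $(W,d)$. So it is a wire of type $I$.

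(3) Take $\myset{0,1}^{\mathbb{N}}$ with the uniform product measure and $d(x,y)=2^{-n/\alpha}$, where $n$ is the length of the common prefix of $x$ and $y$. A ball of radius $r$ has distance at least $r$ from its complement. By (\ref{eqn_tail}), indicators of balls verify $\Cut$ for every $\beta$.
\end{proof}

\section{Spaces with Prescribed $N(M)$}\label{sec_N}

In this section, we remove an arbitrary admissible set from the range of a wire and finish the proof of Theorem \ref{thm_main}.

\begin{mythm}\label{thm_N}
Let $\alpha>2$, let $N\ne\emptyset$ be admissible, and let $W$ be an $\alpha$-regular wire of type $I$. Then there is a cable space $M$ built from $W$ such that $I(M)=I$ and $N(M)\cap I=N\cap I$.
\end{mythm}

Write $N=\bigcup_{i\ge1}N_i$, where $N_i$ is a non-empty interval with endpoints $2\le a_i\le b_i\le\alpha$. Repetitions are allowed. Each $N_i$ will be produced at one point $o_i$. Two chains of balls run to $o_i$ from opposite sides. From the index $a_i$ on, functions of finite energy have a limit along each chain. Up to the index $b_i$, the two limits can differ.

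Let $\tau_i=100^{-i}$ and $o_i=\gamma(\tau_i)$ for $i\ge1$. Let $o_0=\gamma(0)$ and $S=\myset{o_i:i\ge0}$. Choose $k_i$ so large that $2^{1-k_i}\le\tau_i/100$ and that $2^{k(\alpha-2)}k^{-2}$ increases for $k\ge k_i$. Let $\Bb$ consist of the balls
$$B_{i,k}^\pm=B\left(\gamma(\tau_i\pm2^{-k}),2^{-k-1}\right),\qquad B_{i,k}^0=B(o_i,2^{1-k}),\qquad i\ge1,\ k\ge k_i.$$
Their meshes are defined by
$$\kappa_{a_i}(B_{i,k}^\pm)=\begin{cases}k^2,&\text{if }a_i\in N_i,\\1,&\text{if }a_i\notin N_i,\end{cases}\qquad\kappa_{b_i}(B_{i,k}^0)=\begin{cases}k^{-2},&\text{if }b_i\in N_i,\\1,&\text{if }b_i\notin N_i.\end{cases}$$
By the choice of $k_i$, the mesh of $B_{i,k}^0$ decreases in $k$. Let $M$ be the cable space with $\sigma$ given by (\ref{eqn_sigma}).

For $\beta\in I$, let $\Dd_0=\{f\in\Dd:\widehat f\in\Hh_\beta\}$. This linear space has two properties.
\begin{enumerate}[(D1)]
\item It contains every locally constant function $f$ on $V\cup S$. Indeed, $\widehat f$ is continuous. By compactness, $f(v)\ne f(w)$ forces $d(v,w)$ to be bounded below, so $D(f)<+\infty$.
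\item If $f_n\in\Dd_0$ converge pointwise to $f$, and $\|f_n\|_\infty+D(f_n)$ is bounded, then $f\in\Dd_0$. Indeed, $f\in\Dd$ by Fatou's lemma, and $\widehat{f_n}\to\widehat f$ weakly in $\Ff_\beta$ by Proposition \ref{prop_transfer}.
\end{enumerate}

We prepare the proof with three lemmas about a single point $o=o_i$, $i\ge1$. In them we fix $\beta\in I$ with $\beta<\alpha$, drop the index $i$ from the balls, and let constants depend on $i$. By (\ref{eqn_kappa}), there are three cases.
\begin{enumerate}[(A)]
\item If $\beta$ lies to the left of $N_i$, then $\sup_k\kappa_\beta(B_k^\pm)<+\infty$ and $\sup_k\kappa_\beta(B_k^0)<+\infty$.
\item If $\beta\in N_i$, then $\sum_k\kappa_\beta(B_k^\pm)^{-1}<+\infty$ and $\sum_k\kappa_\beta(B_k^0)<+\infty$.
\item If $\beta$ lies to the right of $N_i$, then $\sum_k\kappa_\beta(B_k^\pm)^{-1}<+\infty$ and $\inf_k\kappa_\beta(B_k^0)>0$.
\end{enumerate}

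Let $n$ be large, $r=2^{-n}$ and $\Bb_n=\myset{B_k^+,B_k^-,B_k^0:|k-n|\le3}$. The balls in $\Bb_n$ have radii between $r/16$ and $16r$, and $m$-measure $\asymp r^\alpha$. We claim that
\begin{equation}\label{eqn_annulus}
A(o,r)\cap\myset{\sigma<t}\subseteq\bigcup_{B\in\Bb_n:s_B<t}B^t\quad\text{for }t<r/100.
\end{equation}
Indeed, among the sets on the right of (\ref{eqn_level}), only $(B_k^\pm)^t$ with $|k-n|\le3$ and $(B_k^0)^t$ with $k\le n+3$ can meet $A(o,r)$. A ball $B_k^0$ with $k<n-1$ can be replaced by $B_{n-1}^0$, which contains $A(o,r)$ and has smaller mesh.

\begin{mylem}\label{lem_limit}
In cases (B) and (C), the limits $L^\pm(f)=\lim_{k\to+\infty}f_{B_k^\pm}$ exist whenever $D(f)<+\infty$. The functionals $u\mapsto L^\pm(\Pi u)$ are bounded on $\Ff_\beta$ and coincide on $\Hh_\beta$.
\end{mylem}

\begin{proof}
The set $B_k^\pm\cap B_{k+1}^\pm$ contains the ball with center $\gamma(\tau_i\pm\frac582^{-k})$ and radius $\frac182^{-k}$. By (\ref{eqn_m}), its $m$-measure is $\asymp2^{-k\alpha}$. So (\ref{eqn_PIk}) gives
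$$|f_{B_k^\pm}-f_{B_{k+1}^\pm}|\lesssim\sum_{l=k,k+1}\kappa_\beta(B_l^\pm)^{-1/2}D(f;\tfrac32B_l^\pm)^{1/2}.$$
On $\frac32B_l^\pm$ we have $\frac142^{-l}<d(o,\cdot)<\frac742^{-l}$, so these balls have bounded overlap. By the Cauchy--Schwarz inequality,
$$\sum_k|f_{B_k^\pm}-f_{B_{k+1}^\pm}|\lesssim D(f)^{1/2}.$$
Hence the limits exist, and the functionals are bounded by (\ref{eqn_down}). For continuous $u$, both equal $u(o)$.
\end{proof}

Let $\theta_i=\vphi_{o_i,\tau_i/10}$. This function equals $1$ near $o_i$ and vanishes near all other points of $S$. So it is locally constant on $V\cup S$.

\begin{mylem}\label{lem_gap}
In case (B), $\Hh_\beta\ne\Ff_\beta$.
\end{mylem}

\begin{proof}
The function $\xi=d(o_0,\cdot)-\tau_i$ is $1$-Lipschitz, and $|\xi|\le d(o,\cdot)$. On $Z\setminus\myset{o}$, define
$$\chi=\theta_i\cdot\left((-1)\vee\frac{7\xi}{d(o,\cdot)}\wedge1\right).$$
Then $|\chi(v)-\chi(w)|\lesssim1\wedge(d(v,w)/d(o,v))$. On $\frac32B_k^\pm$ we have $\pm\xi>\frac142^{-k}$, so $\chi=\pm1$ there.

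Let $v\in V\cap A(o,r)$, where $r=2^{-n}$ is small. If $v\in\frac54B_k^\pm$ for some $|k-n|\le3$, then $\chi$ is constant on $B(v,r/64)$, and $\Lambda_\chi(v)\lesssim r^{-\beta}$. For all other $v$ we use (\ref{eqn_Lip}) and (\ref{eqn_annulus}). There $B^t\subseteq\frac54B$, so only the balls $B_k^0$ contribute. Hence
$$D(\chi;A(o,2^{-n}))\lesssim2^{-n(\alpha-\beta)}+\sum_{|k-n|\le3}\kappa_\beta(B_k^0),$$
which is summable in $n$. Since $\chi$ is locally constant on $(V\cup S)\setminus\myset{o}$, the function $\Lambda_\chi$ is bounded outside each neighborhood of $o$. Thus $\chi\in\Dd$, and $u=\widehat\chi\in\Ff_\beta$.

All neighbors of a vertex in $B_k^\pm$ lie in $\frac32B_k^\pm$. So $\Pi u=\pm1$ on $V\cap B_k^\pm$, and $L^\pm(\Pi u)=\pm1$. By Lemma \ref{lem_limit}, $u\notin\Hh_\beta$.
\end{proof}

\begin{mylem}\label{lem_nogap}
In cases (A) and (C), every $f\in\Dd$ which vanishes outside $B(o,\tau_i/5)$ lies in $\Dd_0$.
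\end{mylem}

\begin{proof}
Let $g\in\Dd$ be constant outside $B(o,\tau_i/5)$. The functions $g(1-\vphi_{o,2^{-n}})$ lie in $\Dd_0$ by (D1), and they tend to $g$ pointwise on $V$. By (D2), Lemma \ref{lem_upper} and (\ref{eqn_annulus}), we have $g\in\Dd_0$ provided that
\begin{equation}\label{eqn_goal}
\limsup_{n\to+\infty}\sum_{B\in\Bb_n}r_B^{-2}\int_{s_B}^{r_B}\left(\int_{B^t}g^2\md m\right)t^{1-\beta}\md t<+\infty.
\end{equation}

In case (A), take $g=f$. Each term in (\ref{eqn_goal}) is $\lesssim\|f\|_\infty^2\kappa_\beta(B)$, which is bounded.

In case (C), (\ref{eqn_PIk}) gives
$$2^{k\alpha}\int_{B_k^0}(f-f_{B_k^0})^2\md m\lesssim D(f;\tfrac32B_k^0)\to0.$$
Let $c=L^+(f)$. Since $B_k^+\subseteq B_k^0$ and these balls have comparable measures, $f_{B_k^0}\to c$. Hence $2^{k\alpha}\int_{B_k^0}(f-c)^2\md m\to0$. For $\veps>0$, let
$$g=(f-c)-\left((-\veps)\vee(f-c)\wedge\veps\right).$$
By Chebyshev's inequality, $2^{k\alpha}m(B_k^0\cap\myset{g\ne0})\to0$.

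The balls $B^t$ in (\ref{eqn_goal}) lie in $B_{n-4}^0$ and have measure $\asymp2^{-n\alpha}$. So for large $n$, the function $g$ vanishes on at least half of the measure of each of them. By the Cauchy--Schwarz inequality and (\ref{eqn_PIt}),
$$\int_{B^t}g^2\md m\le2\int_{B^t}(g-g_{B^t})^2\md m\lesssim(r_B/t)^2D_{3t}(g;Z).$$
Each term in (\ref{eqn_goal}) is therefore $\lesssim D(g)$, and $g\in\Dd_0$. Since $D(g)\le D(f)$, letting $\veps\downarrow0$ and using (D2) gives $f-c\in\Dd_0$. Hence $f\in\Dd_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_N}]
Restricting functions to one wire shows that $I(M)\subseteq I$. Let $\beta\in I$. The space $V\cup S$ is compact and countable, so locally constant functions $f$ separate its points. The corresponding functions $\widehat f$ are continuous and lie in $\Ff_\beta$. A non-terminal point of a wire $W_e$ is separated from any other point of $M$ by a continuous function in $\Ff_\beta(W_e)$ which vanishes near the terminals, extended by zero. By the Stone--Weierstrass theorem, $\beta\in I(M)$. Hence $I(M)=I$.

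If $\beta\in I\cap N$, then $\beta\in N_i$ for some $i$, and $\beta\in N(M)$ by Lemma \ref{lem_gap}.

Let $\beta\in I\setminus N$. We show that $\Hh_\beta=\Ff_\beta$. By Theorem \ref{thm_dense}, we may assume that $\beta<\alpha$. By Proposition \ref{prop_transfer}, it is then enough to show that every $f\in\Dd$ lies in $\Dd_0$.

For $r=10\tau_j$, we have $\sigma\ge r/100$ on $A(o_0,r)$. So Lemma \ref{lem_upper} shows that $D(f(1-\vphi_{o_0,r}))$ is bounded in $j$. By (D2), we may assume that $f$ vanishes near $o_0$. Then only finitely many of the functions $f\theta_i$ are non-zero. Each of them lies in $\Dd_0$ by Lemma \ref{lem_nogap}. The remainder $f-\sum_if\theta_i$ vanishes near $S$, so it lies in $\Dd_0$ by (D1). Hence $f\in\Dd_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorems \ref{thm_restr} and \ref{thm_dense}, $N(M)$ is admissible and $I(M)$ is an interval of the stated kind. So the conditions are necessary.

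Conversely, let $I$ and $N$ be given. Theorem \ref{thm_wire} provides a wire $W$ of type $I$, connected or geodesic as required. If $N=\emptyset$, take $M=W$. Otherwise $\alpha>2$, and Theorem \ref{thm_N} gives a compact space $M$ with $R(M)=I\setminus N$. By Proposition \ref{prop_geom}, $M$ is connected if $W$ is, and can be made geodesic if $W$ is geodesic.
\end{proof}

We end with two consequences.

\begin{mycor}
For $\alpha>2$, there is a compact geodesic $\alpha$-regular space on which, for every $\beta\in[2,\alpha)$, conditions (b) and (c) of Theorem \ref{thm_graph} hold but (a) fails.
\end{mycor}

\begin{proof}
Apply Theorem \ref{thm_N} with $W=T$ and $N=[2,\alpha)$. The proof of Theorem \ref{thm_graph} shows that (b) and (c) hold for all $\beta\in I(M)=(0,\alpha+1)$.
\end{proof}

\begin{mycor}
If $R$ is the range of an $\alpha$-regular space and $(0,2+\veps)\subseteq R$ for some $\veps>0$, then $R$ is the range of a compact $\alpha$-regular subset of some $\R^n$.
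\end{mycor}

\begin{proof}
Write $R=I\setminus N$ as in Theorem \ref{thm_main}, and let $\theta=2/(2+\veps)$. Then $\theta I$ and $\theta N$ satisfy the conditions of that theorem in dimension $\theta\alpha$. So $\theta R$ is the range of a compact $\theta\alpha$-regular space $(M,d)$, and $(M,d^\theta)$ is $\alpha$-regular with range $R$. By Assouad's theorem \cite{Ass83}, if $(M,d)$ is doubling and $\theta<1$, then $(M,d^\theta)$ has a bi-Lipschitz embedding into some $\R^n$.
\end{proof}

\end{document}
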